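\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bR}{\overline{R}}
\newcommand{\dA}{d\overline{A}}
\newcommand{\dV}{d\overline{V}}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Penrose Inequality for a Charged Black Hole]{A Short Proof of the Penrose Inequality for a Charged Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disconzi and Khuri proved the Penrose inequality for a single charged black hole, with its case of equality, for time-symmetric data and for all data on which the Jang-IMCF system can be solved. We give a short proof of their theorem. The electric field is never deformed: its flux is computed in the original metric, and this suffices because the Jang deformation does not decrease areas. When equality holds and the charge is nonzero, the flow is an explicit function of the length of the electric field, and is smooth for that reason.
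\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Weak cosmic censorship predicts that the singularities formed in gravitational collapse are hidden from distant observers. It is a statement about a whole spacetime, but Penrose \cite{Pen} drew from it a consequence that can be tested on one slice: the ADM energy $m$ should be at least $\sqrt{\cA/16\pi}$, where $\cA$ is the least area of a surface enclosing the apparent horizon. For time-symmetric data this is a theorem of Huisken and Ilmanen \cite{HI} and of Bray \cite{Br}. For general data, Bray and Khuri \cite{BK1,BK2} reduced it to solving a generalized Jang equation coupled to inverse mean curvature flow (IMCF).

For one black hole of electric charge $e$, the corresponding bound is
\begin{equation}\label{penrose}
m\geq\sqrt{\frac{\cA}{16\pi}}+\sqrt{\frac{\pi}{\cA}}\,e^2 .
\end{equation}
In time symmetry it follows from an argument of Jang \cite{Ja} together with the weak flow of \cite{HI}. Hayward \cite{Hay} obtained it in spherical symmetry. Our subject is the following theorem of Disconzi and Khuri \cite[Theorem 1.1]{DK}, whose terms are explained in Section \ref{jang}.

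\begin{theorem}\label{main}
Let $(\cM,g,k,E)$ be three-dimensional asymptotically flat Einstein-Maxwell initial data with zero magnetic field and $\dd E=0$, whose boundary is a connected outermost apparent horizon. Let the remaining matter obey the dominant energy condition. Suppose that either
\begin{enumerate}
\item[(a)] $k=0$, or
\item[(b)] the Jang-IMCF system has a solution with a weak IMCF, for which the Jang surface has minimal boundary.
\end{enumerate}
Then \eqref{penrose} holds. In the case of equality, the interior of $\cM$ embeds in the Reissner-Nordstr\"om spacetime of mass $m$ and charge $e$ as a spacelike hypersurface with induced data $(g,k,E)$.
\end{theorem}

Inequality \eqref{penrose} can fail for a disconnected horizon \cite{WY}, although in time symmetry it remains true when $\cA\geq4\pi e^2$ \cite{KWY}. Dolmen \cite{Do} has recently proved it for $2$-convex data with $\cA\geq 4\pi e^2$. A preprint of OpenAI \cite{OA} gives it for $\cA>4\pi e^2$ with no solvability hypothesis, by a long reduction to an uncharged spacetime Penrose inequality. None of these results is used here.

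The proof in \cite{DK} builds an auxiliary electric field $\overline{E}$ on the Jang surface and shows that a charged Hawking mass is monotone. An appendix computes the norm, divergence and charge of $\overline{E}$, and recovers $E$ from it. The construction has been reused since, for instance in \cite{KW,CKS}. We shorten the proof by means of two observations.

First, no field is needed on the Jang surface. Its scalar curvature already contains the term $2|E|_g^2$, and its area element is at least that of $g$. Hence Jang's flux estimate applies directly to the original field (Lemma \ref{flux}). This removes $\overline{E}$, the charged Hawking mass and the entire appendix, and \eqref{penrose} follows from a single chain of inequalities.

Second, charge makes rigidity easier. Equality forces $|E|_g=|e|/r^2$, where $r$ is the area radius of the flow. For $e\neq0$ the weak flow is then smooth because $E$ is, and there is no need to restart a classical flow or to use the evolution equation of the mean curvature.

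The remaining ingredients are due to others. As in \cite{DK}, we rely on the theory of \cite{HI} and on the scalar curvature identity and choice of warping factor in \cite{BK1,BK2}. The use of the Cauchy-Schwarz inequality on the flux is Jang's. The plan of identifying the Jang metric and then embedding $\cM$ as a graph is that of \cite{BK1,DK}. Our exclusion of jumps is modelled on \cite[Section 8]{HI}; see also \cite{Jar}.

Section \ref{jang} fixes the hypotheses, and Section \ref{mass} contains the facts about the flow and the flux estimate. The inequality is proved in Section \ref{proof} and rigidity in Section \ref{equality}.

\section{The Jang Deformation}\label{jang}

The data are smooth, and $\cM$ is connected and complete with one end, on which $g_{ij}-\delta_{ij}=O_2(|x|^{-1})$ and $k_{ij},E^i=O_2(|x|^{-2})$. As usual, asymptotic flatness includes integrability of the scalar curvature. The flux of $E$ through large spheres is $4\pi e$. The dominant energy condition is $\mu\geq|J|_g$, where
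\begin{equation}\label{constraints}
2\mu=R+(\tr k)^2-|k|_g^2-2|E|_g^2,\qquad J=\dd\big(k-(\tr k)g\big).
\end{equation}
An apparent horizon is a closed surface $S$ that satisfies one of the two equations $H\pm\tr_Sk=0$. As in \cite{DK}, the boundary is assumed to be the only one in $\cM$.

Let $S_0$ be the outermost minimal area enclosure of $\partial\cM$. It is a $C^{1,1}$ surface, smooth and minimal away from $\partial\cM$ \cite[Section 1]{HI}. Write $N$ for the open region outside it, and put $\cA=|S_0|_g=4\pi r_0^2$.

Given functions $f$ and $\phi\geq0$ on $N$, set $W=\sqrt{1+\phi^2|df|_g^2}$ and
\begin{equation}\label{defs}
\begin{gathered}
\bg=g+\phi^2df^2,\qquad
h=\frac{\phi\nabla^2f+d\phi\otimes df+df\otimes d\phi}{W},\\
w=\frac{\phi\nabla f}{W},\qquad q=(h-k)(w,\cdot).
\end{gathered}
\end{equation}
Barred quantities refer to $\bg$. We take two facts from Bray and Khuri \cite{BK1,BK2}. Where $\phi>0$, the graph $t=f$ in the static spacetime $\bg-\phi^2dt^2$ has induced metric $g$ and second fundamental form $h$. And if the generalized Jang equation $\tr_{\bg}(h-k)=0$ holds, then
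\begin{equation}\label{SY}
\begin{gathered}
\phi\bR=\phi\big(2|E|_g^2+P\big)-2\,\overline{\dd}(\phi q),\\
P=2\big(\mu-J(w)\big)+|h-k|_{\bg}^2+2|q|_{\bg}^2 .
\end{gathered}
\end{equation}
Since $|w|_g<1$, each of the three terms of $P$ is nonnegative.

\begin{defi}\label{solution}
Hypothesis (b) means that $f$ and $\phi$ exist with the following properties.
\begin{enumerate}
\item[(J1)] $(N,\bg)$ is the interior of a smooth asymptotically flat manifold $\Sigma$, the Jang surface, with energy $m$ and with compact minimal boundary of area $\cA$. Blow-up occurs only over $\partial\cM$: the function $f$ is $C^2$ on $N\cup(S_0\setminus\partial\cM)$, and this set is an open submanifold of $\Sigma$.
\item[(J2)] Let $u$ be the weak IMCF of $\partial\Sigma$ in the sense of \cite{HI}, and let $r=r_0\exp(u/2)$. The leaves $L_\rho=\partial\{r<\rho\}$, $\rho>r_0$, are connected, and $\phi=|dr|_{\bg}$ almost everywhere.
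\item[(J3)] The generalized Jang equation holds, with enough regularity for \eqref{SY} to be valid in the sense of distributions, and $\phi q$ has no flux through $\partial\Sigma$ or through infinity.
\end{enumerate}
\end{defi}

\begin{rema}
This makes explicit the notion of solution in \cite{DK}, where the regularity is specified only as being sufficient for the proof. Condition (J1) and the formula for $\phi$ are those of \cite[Section 2]{DK}. Connectedness of the leaves, in the form $\chi(L_\rho)\leq2$, and the vanishing of the two fluxes are used in \cite[Section 4]{DK} as standard properties of such a solution. The fluxes vanish there because $q$ decays at infinity and stays bounded at $\partial\Sigma$, where $\phi=0$; see \cite{HK,SY}. Connectedness follows as in \cite[Lemma 4.2]{HI} whenever $\cM$ is $\RR^3$ minus a ball. By \cite[Theorem 5.1]{EGP}, that is automatic if the ban on other horizons is read as covering immersed ones. We do not assume that $\phi$ is smooth or positive, or that the flow has no jumps.
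\end{rema}

Case (a) is contained in case (b). Indeed, if $k=0$, then $S_0=\partial\cM$ and $\cM$ is $\RR^3$ minus a ball \cite[Lemma 4.1]{HI}. The weak flow exists and has connected leaves \cite[Theorem 3.1, Lemma 4.2]{HI}. Take $f=0$ and $\phi=|dr|_g$. Then $\bg=g$ and $h=q=w=0$, and \eqref{SY} reduces to \eqref{constraints}. From now on we therefore assume (J1)--(J3).

\section{Hawking Mass and Charge}\label{mass}

The boundary $\partial\Sigma$ is strictly outer minimizing. To see this, note that a surface enclosing it can be pushed into $N$, where $\bg\geq g$, with arbitrarily small change of area and enclosed volume. By lower semicontinuity of perimeter, its $\bg$-area is at least the $g$-area of the corresponding enclosure of $S_0$ in $\cM$. The latter exceeds $\cA$ unless the enclosure is $S_0$ itself.

The results of \cite{HI} thus apply to the flow from $L_{r_0}:=\partial\Sigma$. We state them with $r$ as parameter. Let $H$ and $\mathring{A}$ be the weak mean curvature and trace-free second fundamental form of a leaf in $(\Sigma,\bg)$, and put
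\[
m_H(\rho)=\frac{\rho}{2}\Big(1-\frac1{16\pi}\int_{L_\rho}H^2\,\dA\Big),\qquad
G(\rho)=\int_{L_\rho}\big(2|\nabla\log H|^2+|\mathring{A}|^2\big)\,\dA .
\]

\begin{enumerate}
\item[(F1)] \emph{Structure} \cite[Sections 1--3, Lemmas 5.1 and 7.1]{HI}. The flow is unique, and $r$ is proper and Lipschitz. Both $L_\rho$ and $L_\rho^+=\partial\{r>\rho\}$ are closed $C^1$ surfaces of area $4\pi\rho^2$, and $\{r=\rho\}$ is the closed region between them. The set $L_\rho^+\setminus L_\rho$ is a minimal surface, and $L_\sigma\to L_\rho^+$ in $C^1$ as $\sigma\downarrow\rho$. Moreover $L_{r_0}^+=\partial\Sigma$, so $r>r_0$ on $N$. On almost every leaf, $H=2|dr|_{\bg}/r$ almost everywhere.

\item[(F2)] \emph{Geroch's formula} \cite[Formula 5.8]{HI}. Since the leaves are connected, for $r_0\leq a<b$ we have
\[
16\pi\big(m_H(b)-m_H(a)\big)\geq\int_a^b\Big(G(\rho)+\int_{L_\rho}\bR\,\dA\Big)d\rho .
\]

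\item[(F3)] \emph{The limit} \cite[Lemma 7.4]{HI}. $\limsup_{\rho\to\infty}m_H(\rho)\leq m$.

\item[(F4)] \emph{Uncharged rigidity} \cite[Main Theorem]{HI}. Suppose that $\bR\geq0$, that $\partial\Sigma$ is connected and is the only closed minimal surface in $\Sigma$, and that $2m=r_0$. Then $\Sigma$ is the exterior of the spatial Schwarzschild manifold.
\end{enumerate}
No sign of $\bR$ is required in (F1)--(F3), which are used in this form in \cite{BK1,DK}. In the proof of (F3), the scalar curvature enters only through the convergence of the ADM integrals and through a lower bound for its term in (F2), and integrability provides both. Fact (F4) will be needed only when $e=0$.

The charge enters through the next lemma. In it, $\nu$ and $dA$ denote the outer unit normal and area element of a leaf with respect to the \emph{original} metric $g$.

\begin{lemma}\label{flux}
For every $\rho>r_0$,
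\[
\int_{L_\rho}|E|_g^2\,\dA\geq\frac{4\pi e^2}{\rho^2}.
\]
If equality holds, then $E=e\rho^{-2}\nu$ on $L_\rho$, and either $e=0$ or $\dA=dA$ on $L_\rho$.
\end{lemma}

\begin{proof}
The leaf is homologous in $\cM$ to a large sphere, and $\dd E=0$. Also $dA\leq\dA$, because $g\leq\bg$. Hence
\begin{align*}
4\pi|e|=\Big|\int_{L_\rho}g(E,\nu)\,dA\Big|
&\leq\int_{L_\rho}|E|_g\,dA\leq\int_{L_\rho}|E|_g\,\dA\\
&\leq\Big(4\pi\rho^2\int_{L_\rho}|E|_g^2\,\dA\Big)^{1/2}.
\end{align*}
If equality holds throughout, the last step gives $|E|_g=|e|/\rho^2$. For $e\neq0$, the first step then gives the direction of $E$, and the second gives $\dA=dA$.
\end{proof}

\begin{rema}
This also explains the field $\overline{E}$ of \cite{DK}. With its index raised by $\bg$ it equals $E/W$, while $\dV=W\,dV$. So $\overline{E}$ and $E$ have the same flux two-form. Keeping this form fixed under a change of metric is the point of view taken in \cite{OA}.
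\end{rema}

\section{Proof of Theorem \ref{main}}\label{proof}

Since $\phi=|dr|_{\bg}$, the co-area formula reads $\phi\,\dV=\dA\,d\rho$. The function $\phi\bR$ is integrable, because $\phi$ is bounded. As $\partial\Sigma$ is minimal, $m_H(r_0)=r_0/2$. We apply (F2) and (F3), then \eqref{SY} and (J3), and then Lemma \ref{flux}:
\begin{equation}\label{chain}
\begin{split}
16\pi\Big(m-\frac{r_0}2\Big)
&\geq\int_{r_0}^\infty G\,d\rho+\int_\Sigma\phi\bR\,\dV\\
&=\int_{r_0}^\infty G\,d\rho+\int_\Sigma\phi P\,\dV
+2\int_{r_0}^\infty\!\!\int_{L_\rho}|E|_g^2\,\dA\,d\rho\\
&\geq\int_{r_0}^\infty\frac{8\pi e^2}{\rho^2}\,d\rho=\frac{8\pi e^2}{r_0}.
\end{split}
\end{equation}
Thus $m\geq r_0/2+e^2/(2r_0)$, which is \eqref{penrose}.

\section{Case of Equality}\label{equality}

Assume that $m=r_0/2+e^2/(2r_0)$. By \eqref{chain}, $\phi P=0$ almost everywhere, and for almost every $\rho$ we have $G(\rho)=0$ and equality in Lemma \ref{flux}. In particular $\phi q=0$, so \eqref{SY} becomes $\phi\bR=2\phi|E|_g^2$. By the co-area formula, almost every leaf therefore satisfies
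\begin{equation}\label{good}
H=\text{const},\qquad\mathring{A}=0,\qquad E=\frac{e}{r^2}\,\nu,\qquad\bR=\frac{2e^2}{r^4}.
\end{equation}
Insert this value of $\bR$ in (F2). The interval $[r_0,\rho]$ gives $m_H(\rho)\geq m-e^2/(2\rho)$, and the interval $[\rho,\infty)$ together with (F3) gives the reverse inequality. Solving for the constant $H$, we find that on almost every leaf
\begin{equation}\label{V}
|dr|_{\bg}^2=\frac{r^2H^2}4=1-\frac{2m}r+\frac{e^2}{r^2}
=\Big(1-\frac{r_0}r\Big)\Big(1-\frac{e^2}{r_0r}\Big).
\end{equation}
The right side is thus nonnegative for $r$ slightly larger than $r_0$. This forces $|e|\leq r_0$, and then it is positive for all $r>r_0$. Call its positive square root $V(r)$, and call a leaf \emph{good} if it satisfies \eqref{good} and \eqref{V}.

\subsection{The Jang Metric and the Time-Symmetric Case}

We claim that
\begin{equation}\label{RN}
(N,\bg)=\big((r_0,\infty)\times\mathbb{S}^2,\ V^{-2}dr^2+r^2d\sigma^2\big),
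\end{equation}
with the function $r$ as first coordinate and $d\sigma^2$ the unit round metric.

First, the flow has no jumps. For $\rho>r_0$, the surface $L_\rho^+$ is a $C^1$ limit of good leaves. The first variation formula passes to the limit, so $L_\rho^+$ has constant weak mean curvature $2V(\rho)/\rho>0$, and in particular is smooth. Its minimal part $L_\rho^+\setminus L_\rho$ is therefore empty. The two surfaces have the same area, so $L_\rho=L_\rho^+=\{r=\rho\}$. It follows that the union of the good leaves is dense in $N$.

\smallskip
\emph{Suppose that $e\neq0$.} By continuity, $|E|_g=|e|/r^2$ on all of $N$. Hence
\[
r=\sqrt{|e|/|E|_g}
\]
is smooth, and \eqref{good} and \eqref{V} hold everywhere on $N$, again by continuity. So $r:N\to(r_0,\infty)$ is a proper submersion with $|dr|_{\bg}=V(r)$. Following its gradient lines, we may write $\bg=V^{-2}dr^2+\gamma_r$, with $\gamma_r$ a family of metrics on one leaf. The leaves are umbilic with $H=2V/r$, so $\partial_r\gamma_r=(2/r)\gamma_r$. Thus $\gamma_r=r^2\gamma$ for a fixed metric $\gamma$ of area $4\pi$. If $K$ is the Gauss curvature of $\gamma$, the formula for the scalar curvature of a warped product gives
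\[
\bR=\frac{2}{r^2}\big(K-(rV^2)'\big)=\frac{2(K-1)}{r^2}+\frac{2e^2}{r^4}.
\]
By \eqref{good}, $K=1$. A closed connected surface of curvature $1$ and area $4\pi$ is the unit sphere, and \eqref{RN} follows.

\smallskip
\emph{Suppose that $e=0$.} By continuity, $E=0$ and $\bR=0$ on $N$. The boundary of $\Sigma$ is connected, being a limit of connected leaves. No closed minimal surface meets $N$, since at a maximum of $r$ it would touch a leaf with $H>0$ from the inside. So $\Sigma$ is Schwarzschild by (F4), and $r$ is its radial coordinate by uniqueness of the flow. This proves \eqref{RN} in both cases.

\smallskip
If $k=0$, then $\bg=g$ and $N$ is the interior of $\cM$. Together with $E=er^{-2}\nu$, formula \eqref{RN} identifies the data with the exterior of the $t=0$ slice of the Reissner-Nordstr\"om spacetime, and the proof is complete.

\subsection{Non-Time-Symmetric Case}

By (J2) and \eqref{RN}, $\phi=V(r)>0$. Thus $\bg-\phi^2dt^2$ is the Reissner-Nordstr\"om metric on $\{r>r_0\}$. The graph $t=f$ has induced metric $g$ and second fundamental form $h$, and $h=k$ because $P=0$. Solving $h=k$ for $\nabla^2f$ shows that $f$ is smooth on $N$.

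Next we identify the fields. Let $\omega$ be the area form of $d\sigma^2$. Up to the choice of orientations, the Maxwell field of the spacetime is $F=er^{-2}dt\wedge dr$, with $*F=e\,\omega$. The electric and magnetic flux forms of a slice are the pull-backs of $*F$ and $F$. If $e=0$, both vanish, and so does $E$. If $e\neq0$, then $\dA=dA$ on almost every leaf by Lemma \ref{flux}. Since $\phi>0$, this means that $f$ is constant on the leaves. Hence $F$ pulls back to zero, and
\[
g=\big(V^{-2}-V^2f'(r)^2\big)dr^2+r^2d\sigma^2,\qquad
\iota_E\,dV=\frac{e}{r^2}\,\iota_\nu\,dV=e\,\omega .
\]
The graph therefore carries the electric field $E$ and no magnetic field.

It remains to show that $N$ is the whole interior of $\cM$. The function $\phi$ is constant on each leaf, so by \eqref{defs},
\[
k=h=\phi\,W^{-1}\nabla^2f\qquad\text{on }TL_\rho .
\]
Let $\rho\downarrow r_0$ near a point of $S_0\setminus\partial\cM$. There $\nabla^2f$ is bounded by (J1), while $\phi\to0$ and $L_\rho\to S_0$ in $C^1$. Hence $k$ vanishes on the tangent planes of $S_0\setminus\partial\cM$. This part of $S_0$ is minimal in $(\cM,g)$, so it satisfies both horizon equations. On $S_0\cap\partial\cM$, the two surfaces agree to second order almost everywhere. Thus the $C^{1,1}$ surface $S_0$ satisfies almost everywhere the same equation $H\pm\tr_Sk=0$ as $\partial\cM$. By elliptic regularity it is a smooth apparent horizon, and so $S_0=\partial\cM$. This completes the proof of Theorem \ref{main}. \qed

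\end{document}
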